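\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\mathbf{d}}
\newcommand{\distto}{\mathbf{r}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\rad}{rad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Approximating data-sensitive metrics in any dimension,\\ via Lipschitz Extensions and a Universal Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A data-sensitive metric measures a path by integrating a cost that is low near the data. Chu, Miller, and Sheehy showed that one such metric, the nearest neighbor metric, can be computed efficiently in any dimension. We give a polynomial-time approximation scheme, in any dimension, for \emph{every} metric whose cost grows monotonically and at most polynomially with the distances to the data points. This covers $k$-th nearest neighbor distances, the distance to a measure, heavy-tailed kernel density estimates, and their powers.

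For $n$ points in $\R^d$ the scheme takes time $d\,n^{\tilde O(1/\eps)}$. Under the Exponential Time Hypothesis, the exponent is optimal up to logarithmic factors. We also prove that exact computation is NP-hard for the second nearest neighbor, for every power of the nearest neighbor distance between zero and one, and for the nearest neighbor metric itself once one endpoint leaves the data set.

We obtain approximation schemes for all $\ell_p$ norms with $1<p<\infty$, a quasi-polynomial scheme for Gaussian kernels of arbitrary bandwidth, linear-size spanners for data of bounded doubling dimension, and an approximation of the whole intrinsic \v Cech filtration.

The main tool is an approximate Carath\'eodory theorem for curves. It produces a single graph of polynomial size that serves all of these metrics at once.
\end{abstract}

\section{Introduction}

Two data points joined by a densely populated region are often more alike than their Euclidean distance suggests. A standard way to express this is to estimate the density of the data, make travel cheap where the estimate is high, and take shortest paths~\cite{BCH03,SO05,BRS11}. The resulting geometry is easy to define. To evaluate it one must minimize a nonconvex functional over all curves in $\R^d$, and in applications $d$ is large.

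The usual nonparametric density estimates depend on a point only through its distances to the data, and they fall as those distances grow. We take this as the definition. Throughout, $P=(p_1,\dots,p_n)$ is a list of $n\ge2$ points of $\R^d$, with repetitions allowed.

\begin{definition}
A \textbf{profile} is a Borel function $\Phi:[0,\infty)^n\to[0,\infty]$ that is nondecreasing in each coordinate. The cost of a Lipschitz path $\gamma$ is
\[
\len_\Phi(\gamma)=\int \Phi\big(\|\gamma(t)-p_1\|,\dots,\|\gamma(t)-p_n\|\big)\,\|\gamma'(t)\|\,dt .
\]
The \textbf{data-sensitive metric} $\dist_\Phi(a,b)$ is the infimum of the cost over paths from $a$ to $b$. The profile has \textbf{degree} $\alpha$ if $\Phi(\lambda r)\le\lambda^\alpha\Phi(r)$ for all $r$ and all $\lambda\ge1$. We write $\Phi_\lambda(r)=\Phi(r/\lambda)$.
\end{definition}

Let $\distto_k(x)$ be the distance from $x$ to its $k$-th nearest data point, and let $\distto=\distto_1$. The main examples are these.
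\begin{itemize}
\item The cost $\distto_k^\alpha$ has degree $\alpha$. We call its metric $\dist_{k,\alpha}$. If $f$ is the $k$-nearest neighbor density estimate, the natural cost $f^{-1/d}$ is a multiple of $\distto_k$.
\item The distance to a measure~\cite{CCM11} is $(\frac1k\sum_{j\le k}\distto_j^2)^{1/2}$. Its $\alpha$-th power, used as a cost in~\cite{TC25}, has degree $\alpha$.
\item If $f$ is a kernel density estimate with a decreasing radial kernel, then $f^{-\beta}$ comes from a profile. Passing to $\Phi_\lambda$ widens the kernel by the factor $\lambda$. For the kernel $(1+r^2/h^2)^{-\nu}$ the degree is $2\nu\beta$.
\end{itemize}

Up to a constant factor, $\dist_{1,1}$ is the nearest neighbor metric of Cohen et al.~\cite{CFM15}. They approximated it in time $\eps^{-O(d)}n\log n$ by discretizing the ambient space, and pointed to the exponential dependence on $d$ as a drawback. Chu, Miller, and Sheehy~\cite{CMS20} proved that between data points it equals a shortest path distance with squared edge lengths, so it can be computed exactly in any dimension. They asked about its generalizations, naming the $k$-th nearest neighbor, powers of the distance, and other norms. These matter in practice: a single outlier opens a cheap passage for the cost $\distto_1$, whereas $\distto_k$ and kernel estimates are designed to resist outliers.

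We show that the whole class reduces to shortest paths on one graph.

\begin{definition}
Given a finite set $S\supseteq P$, a profile $\Phi$, and $\lambda\ge1$, let $G$ be the complete graph on $S$ with weights
\[
w(u,v)=\|u-v\|\cdot\Phi_\lambda\Big(\big(\max\{\|u-p_i\|,\|v-p_i\|\}\big)_{i=1}^n\Big),
\]
where $0\cdot\infty=0$. Its shortest path distance is $\dist_G$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $0<\eps\le1/2$ and $\lambda=1+\eps$. For every $P$ in any dimension there is a set $S\supseteq P$ of size $(n/\eps)^{O(\eps^{-1}\log^3(1/\eps))}$, computable deterministically in $d$ times that many operations, such that
\begin{equation}\label{eq:main}
\dist_{\Phi_\lambda}(a,b)\ \le\ \dist_G(a,b)\ \le\ \lambda\,\dist_\Phi(a,b)
\end{equation}
for every profile $\Phi$ and all $a,b\in P$.
\end{theorem}

If $\Phi$ has degree $\alpha$, then $\Phi_\lambda\ge\lambda^{-\alpha}\Phi$. Arbitrary endpoints can be added to $P$ as points that $\Phi$ ignores. Rescaling $\eps$ therefore gives the following, where $\tilde O(x)$ means $O(x\log^{O(1)}x)$.

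\begin{corollary}\label{cor:ptas}
For every profile of degree $\alpha$ and all $a,b\in\R^d$, a $(1+\eps)$-approximation of $\dist_\Phi(a,b)$ and a $(1+\eps)$-approximate shortest path can be computed with $d\,n^{\tilde O((1+\alpha)/\eps)}$ operations and evaluations of $\Phi$.
\end{corollary}

Three features of Theorem~\ref{thm:main} are unexpected.
\begin{enumerate}
\item The set $S$ is chosen before the cost. The same vertices work for every $k$, every power, every kernel and every bandwidth.
\item The profile need not be continuous or finite. For example, it may forbid all points that lie in fewer than $k$ of $n$ given balls. If a route exists, the theorem finds one of nearly optimal length after the balls are enlarged by the factor $1+\eps$.
\item The vertices need not lie close to the true geodesic, and there is no sampling assumption. Each vertex is a convex combination of $\tilde O(1/\eps)$ data points, however many points influence the geodesic and however many scales it crosses.
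\end{enumerate}

\subsection{Contributions and Past Work}

Our main contribution is Theorem~\ref{thm:main}, together with two lower bounds. The first shows that the exponent is right.

\begin{theorem}\label{thm:eth}
Fix a rational $\alpha>0$. Assume the Exponential Time Hypothesis. Then no algorithm, given $P$, $k$, $\eps$ and $a,b\in P$, computes a $(1+\eps)$-approximation of $\dist_{k,\alpha}(a,b)$ in time $g(\eps)\,(\text{input size})^{o(1/\eps)}$, for any computable $g$.
\end{theorem}

The second shows that approximation is unavoidable, even for the closest relatives of the metric in~\cite{CMS20}.

\begin{theorem}\label{thm:np}
Fix an integer $k\ge1$ and a rational $\alpha>0$. Unless $\mathrm P=\mathrm{NP}$, no algorithm computes a $(1+\eps)$-approximation of $\dist_{k,\alpha}(a,b)$ in time polynomial in the input size and $1/\eps$, in any of the following cases:
\begin{enumerate}
\item[(i)] $k\ge2$ and $a,b\in P$;
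\item[(ii)] $k=1$, $\alpha<1$ and $a,b\in P$;
\item[(iii)] $k=1$, $b\in P$, and $a$ is arbitrary.
\end{enumerate}
This holds even when $P$ has bounded doubling dimension.
\end{theorem}

So the exact algorithm of~\cite{CMS20} has no counterpart for any $k\ge2$ or any power below one, and it cannot be extended to a new query point, unless $\mathrm P=\mathrm{NP}$. The theorem makes no claim about $k=1$ and $\alpha>1$ between data points.

Three further theorems treat other norms, Gaussian kernels (which have no finite degree), and sparsity. A norm is \emph{$(q,\kappa)$-uniformly convex} if, for all $u$ and $v$,
\begin{equation}\label{eq:uc}
\big\|\tfrac{u+v}2\big\|^q+\kappa\|u-v\|^q\le\tfrac12\big(\|u\|^q+\|v\|^q\big).
\end{equation}
The $\ell_p$ norm satisfies this with $(q,\kappa)=(p,2^{-p})$ for $p\ge2$, and with $(2,(p-1)/4)$ for $1<p\le2$~\cite{BCL94}.

\begin{theorem}\label{thm:norms}
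Measure all lengths and distances in a $(q,\kappa)$-uniformly convex norm, and let $P$ have spread $\Delta$. Then \eqref{eq:main} holds for a set $S$ of size $(n\log(2\Delta)/\eps)^{O_{q}(\kappa^{-1}\eps^{-q-2})}$. For $\ell_p$ with fixed rational $1<p<\infty$ and fixed $\eps$, the set is computable in polynomial time.
\end{theorem}

\begin{theorem}\label{thm:gauss}
Fix $\beta>0$, and let $f$ be the Gaussian kernel density estimate of $P$ with any bandwidth. The metric with cost $f^{-\beta}$ can be $(1+\eps)$-approximated between data points with $d\cdot\exp(\mathrm{poly}(\log n,1/\eps))$ operations.
\end{theorem}

\begin{theorem}\label{thm:spanner}
If $P$ has doubling dimension $\tau$, then the complete graph in Theorem~\ref{thm:main} can be replaced by a graph with $O_{\eps,\tau}(n)$ edges. The bound does not depend on $d$, and the vertices and edges do not depend on $\Phi$.
\end{theorem}

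We know of no earlier approximation scheme polynomial in the dimension for $k$-th nearest neighbor costs with $k\ge2$, for the distance to a measure, or for kernel costs. Statistical work on power-weighted paths~\cite{HDH16,GJS22} and on conformal metrics~\cite{Tau26} proves convergence once the sample fills its domain. Taupin and Chazal~\cite{TC25} avoid the cost of the ambient dimension by letting paths turn only at data points, which defines a different metric. Sorrenson et al.~\cite{SBSK25} report that graph methods degrade quickly with the dimension, and use local relaxation instead.

We build on several earlier ideas. The observation that a Kirszbraun extension controls the cost of a path is from~\cite{CMS20}. Cutting a path into steps proportional to $\distto$ is from~\cite{CFM15}. The analogue of Theorem~\ref{thm:main} for a single point is due to Shenmaier~\cite{She19}, in the tradition of coresets for enclosing balls~\cite{BHI02}; our Lemma~\ref{lem:point} is a version of his theorem. He also treated single points in doubling spaces~\cite{She21}, and proved hardness of the smallest $k$-enclosing ball~\cite{She15}, the problem behind Theorem~\ref{thm:eth}.

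Lee et al.~\cite{LLM19} find modes of kernel density estimates by combining Johnson--Lindenstrauss projection with Kirszbraun's theorem. The same combination can be applied to paths and followed by a grid. We have not seen this recorded, but it is a quick route to an exponent $\tilde O(1/\eps^2)$. That route does not give the optimal exponent, other norms, or linear size, and we do not use it.

\subsection{Definitions and Preliminaries}

\noindent\textbf{Conventions:} The norm is Euclidean except in Section~\ref{sec:norms}. The ordinary length of a path is $|\gamma|$. The spread of $P$ is the ratio of its largest to its smallest nonzero distance. Its doubling dimension is the least $\tau$ such that every ball of $P$ is covered by $2^\tau$ balls of half the radius. Operation counts refer to real arithmetic with elementary functions. The hardness results and the polynomial time bound in Theorem~\ref{thm:norms} concern rational inputs written in binary.

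\medskip\noindent\textbf{Lipschitz extension:} Kirszbraun's theorem~\cite{Kir34} says that an $L$-Lipschitz map from a subset of $\R^d$ to $\R^d$ extends to an $L$-Lipschitz map on all of $\R^d$.

\medskip\noindent\textbf{Programs:} Let $\delta\le1/2$ be the reciprocal of an integer. A \emph{program} over a set $Q$ is a sequence of instructions. Each instruction forms a point $(1-s)u+sv$, where $u,v$ are points of $Q$ or earlier results, and $s\in[0,1]$ is a multiple of $\delta/2$. Let $S_m(Q)\supseteq Q$ be the set of points produced by programs of at most $m$ instructions. For $m\ge1$,
\begin{equation}\label{eq:count}
|S_m(Q)|\le\big((|Q|+m)^2(2/\delta+1)\big)^m .
\end{equation}

\noindent\textbf{The Exponential Time Hypothesis:} We use one consequence of it~\cite{CHKX06}. There is no computable $g$ for which an independent set of size $K$ in a graph $(V,E)$ can be detected in time $g(K)|V|^{o(K)}$.

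\section{Outline}

Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and Section~\ref{sec:cech} applies the proof to persistent homology. Sections~\ref{sec:norms} and~\ref{sec:spanner} treat other norms and spanners. Section~\ref{sec:hard} proves both lower bounds and can be read on its own. Section~\ref{sec:open} lists open questions. Gaussian kernels are treated in Appendix~\ref{ap:gauss}.

\section{A Universal Graph for Data-Sensitive Metrics}\label{sec:main}

We first remove the profile from the problem.

\begin{definition}
A sequence $y_0,\dots,y_N$ \textbf{$\lambda$-traces} a path $\gamma$ if $\gamma$ can be cut into consecutive arcs $\gamma_0,\dots,\gamma_{N-1}$ such that, for all $i$, all $x\in\gamma_i$ and all $p\in P$,
\[
\|y_{i+1}-y_i\|\le\lambda|\gamma_i|
\qquad\text{and}\qquad
\max\{\|y_i-p\|,\|y_{i+1}-p\|\}\le\lambda\|x-p\| .
\]
\end{definition}

\begin{lemma}\label{lem:trace}
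In any norm, $\dist_{\Phi_\lambda}(u,v)\le\dist_G(u,v)$ for all $u,v\in S$. If $y_0,\dots,y_N\in S$ $\lambda$-traces $\gamma$, then $\dist_G(y_0,y_N)\le\lambda\len_\Phi(\gamma)$.
\end{lemma}
\begin{proof}
On the segment $uv$, the distance to $p$ is largest at an endpoint. So the $\Phi_\lambda$-cost of the segment is at most $w(u,v)$, which gives the first claim. For the second, monotonicity of $\Phi$ shows that $w(y_i,y_{i+1})$ is at most $\lambda|\gamma_i|$ times the infimum of the cost function on $\gamma_i$. Sum over $i$.
\end{proof}

It remains to trace every path by points with short programs. There are three steps.
\begin{enumerate}
\item Any one point can be moved to a point with a short program, by a $(1+\delta)$-Lipschitz map that fixes the data.
\item By bisection, $2^H$ points of a path can be moved in this way while composing only $H$ maps at any one place.
\item A path of arbitrary length can be split into blocks of bounded size whose errors do not accumulate. To do so we interpolate slowly between maps, rather than composing them.
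\end{enumerate}

\subsection{Moving One Point}

Put $T=\lceil(4/\delta)\ln(1/\delta)\rceil$.

\begin{lemma}[after Shenmaier~\cite{She19}]\label{lem:point}
Let $Q$ be finite and let $x$ be at distance $\rho$ from $Q$. There is $y\in S_T(Q)$ with
\[
\|y-q\|\le(1+\delta)\|x-q\|\qquad\text{for all }q\in Q .
\]
Its program uses only points of $Q$ within distance $\rho/\delta$ of $x$.
\end{lemma}
\begin{proof}
Start with $y$ a nearest point of $Q$ to $x$. If $\rho=0$ we are done. Write $h=\|x-y\|$; we will maintain $h\le\rho$. Suppose some $q\in Q$ has $L:=\|y-q\|>(1+\delta)\|x-q\|$. The triangle inequality gives
\begin{equation}\label{eq:violator}
h>\delta\|x-q\|\ge\delta\rho .
\end{equation}
In particular $\|x-q\|<\rho/\delta$. Since $1-(1+\delta)^{-2}\ge\delta$ for $\delta\le1/2$,
\[
g:=\ip{x-y}{q-y}=\frac{h^2+L^2-\|x-q\|^2}{2}\ge\frac{h^2+\delta L^2}{2}\ge\sqrt\delta\,hL .
\]
Thus $\delta/2\le g/L^2\le h/L\le1$. Let $s$ be the largest multiple of $\delta/2$ not exceeding $g/L^2$, so that $s\ge g/(2L^2)$. Replace $y$ by $(1-s)y+sq$. The new value of $h^2$ is
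\[
h^2-2sg+s^2L^2\le h^2-sg\le h^2-\frac{g^2}{2L^2}\le(1-\delta/2)h^2 .
\]
After $T$ such steps $h\le\delta\rho$, and then \eqref{eq:violator} rules out another step.
\end{proof}

The map that fixes $Q$ and sends $x$ to $y$ is $(1+\delta)$-Lipschitz on $Q\cup\{x\}$. By Kirszbraun's theorem it extends to a $(1+\delta)$-Lipschitz map $F_{Q,x}:\R^d\to\R^d$. Fix one such map for each $Q$ and $x$, and put $\pi(x)=F_{P,x}(x)$. Note that $\pi(p)=p$ for $p\in P$.

\subsection{Bisection}

Let $\eta$ and $\gamma$ be Lipschitz paths on the same interval. We say that $\eta$ \emph{$\mu$-shadows} $\gamma$ if $\|\eta'\|\le\mu\|\gamma'\|$ almost everywhere and $\|\eta(t)-p\|\le\mu\|\gamma(t)-p\|$ for all $t$ and all $p\in P$. Shadowing factors multiply. If $F$ is $\mu$-Lipschitz and fixes $P$, then $F\circ\gamma$ $\mu$-shadows $\gamma$.

\begin{lemma}\label{lem:bisect}
Let $\eta$ be a path on $[t_0,t_N]$, and let $t_0<\dots<t_N$ with $N\le2^H$. Suppose one program over $P$ with $j$ instructions produces both endpoints of $\eta$. Then $\eta$ is $(1+\delta)^H$-shadowed by a path $\tilde\eta$ with the same endpoints such that $\tilde\eta(t_i)\in S_{j+HT}(P)$ for all $i$.
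\end{lemma}
\begin{proof}
We use induction on $H$. If $N=1$, take $\tilde\eta=\eta$. Otherwise let $i=\lfloor N/2\rfloor$, let $Q=P\cup\{\eta(t_0),\eta(t_N)\}$, and replace $\eta$ by $F_{Q,\eta(t_i)}\circ\eta$. This keeps the endpoints and loses a factor $1+\delta$. Now one program with $j+T$ instructions produces the points at times $t_0$, $t_i$ and $t_N$. Apply the induction hypothesis to $[t_0,t_i]$ and $[t_i,t_N]$ separately, and concatenate the results.
\end{proof}

\subsection{Paths of Arbitrary Length}\label{sec:grid}

Let $\gamma:[0,L]\to\R^d$ have unit speed and end in $P$, and let $\zeta>0$. Starting from $t_0=0$, define
\[
x_i=\gamma(t_i),\qquad \rho_i=\max\{\distto(x_i),\zeta\},\qquad t_{i+1}=\min\{t_i+\delta\rho_i,\,L\},
\]
and stop at $t_N=L$. Let $\gamma_i$ be the arc over $[t_i,t_{i+1}]$. Call it \emph{small} if $\distto(x_i)<\zeta$ and \emph{regular} otherwise. The following facts hold in any norm, by the triangle inequality.
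\begin{enumerate}
\item[(G1)] On $\gamma_i$ we have $\distto\le(1+\delta)\rho_i$. Also $|\rho_{i+1}-\rho_i|\le\delta\rho_i$.
\item[(G2)] A regular arc stays at distance at least $(1-\delta)\rho_i$ from $P$. So it is not the last arc, and its length is $\delta\rho_i$. For $x,x'$ on it and $p\in P$, we have $\|x'-p\|\le\frac{1+\delta}{1-\delta}\|x-p\|\le(1+\delta)^3\|x-p\|$.
\item[(G3)] A small arc lies within distance $2\zeta$ of one data point.
\end{enumerate}

Put $B=\delta^{-2}$, $H=\lceil\log_2B\rceil$ and $m=(H+2)T$. Choose $\delta=\Theta(\eps/\log(1/\eps))$ so that $(1+\delta)^{H+7}\le\lambda$. Then $m=O(\eps^{-1}\log^3(1/\eps))$. We set $S=S_m(P)$.

\begin{prop}[Carath\'eodory theorem for curves]\label{prop:curve}
Every Lipschitz path from a point $x\in\R^d$ to a point $b\in P$ is $\lambda$-traced by a sequence in $S$ that starts at $\pi(x)$ and ends at $b$.
\end{prop}
\begin{proof}
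We may assume that the path $\gamma$ has positive length and unit speed. Use the grid above, with $\zeta$ less than $\delta/4$ times every nonzero distance in $S$. Let $J=\lceil N/B\rceil-1$. For $j<J$, block $j$ is the interval $[t_{jB},t_{(j+1)B}]$. Block $J$ is $[t_{JB},t_N]$. Let $F_j=F_{P,x_{jB}}$ for $0\le j\le J$.

\emph{Pinning the ends of the blocks.} On block $j<J$, let $\theta$ be linear on each step, with $\theta(t_i)=i/B-j$, and set
\[
\eta(t)=(1-\theta(t))\,F_j(\gamma(t))+\theta(t)\,F_{j+1}(\gamma(t)).
\]
On block $J$ set $\eta=F_J\circ\gamma$. Then $\eta$ is continuous, $\eta(t_{jB})=\pi(x_{jB})\in S_T(P)$, and $\eta(t_N)=b$. By convexity, $\|\eta(t)-p\|\le(1+\delta)\|\gamma(t)-p\|$ for all $p\in P$.

Next we bound the speed. Both $F_j$ and $F_{j+1}$ fix the data point nearest to any $z$, so
\[
\|F_j(z)-F_{j+1}(z)\|\le2(1+\delta)\,\distto(z).
\]
A step $[t_i,t_{i+1}]$ of a block $j<J$ has length $\delta\rho_i$, so there $\theta'=\delta/\rho_i$. By (G1),
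\[
\|\eta'\|\le(1+\delta)+\frac{\delta}{\rho_i}\cdot2(1+\delta)^2\rho_i\le(1+\delta)^4 .
\]
On block $J$ the speed is at most $1+\delta$. Hence $\eta$ $(1+\delta)^4$-shadows $\gamma$.

\emph{Filling in the blocks.} The two ends of $\eta$ on a block are produced by one program with $2T$ instructions. Apply Lemma~\ref{lem:bisect} to each block. We get a path $\tilde\eta$ from $\pi(x)$ to $b$ that $(1+\delta)^{H+4}$-shadows $\gamma$, with $y_i:=\tilde\eta(t_i)\in S$ for all $i$.

\emph{Tracing.} The speed bound gives $\|y_{i+1}-y_i\|\le\lambda|\gamma_i|$. On a regular arc, the condition on distances follows from shadowing and (G2). A small arc lies within $2\zeta$ of a data point $o$. By shadowing, $y_i$ and $y_{i+1}$ lie within $4\zeta$ of $o$, so both equal $o$ by the choice of $\zeta$. This settles the condition for $p=o$. For $p\ne o$ and $z$ on the arc, $\|z-p\|\ge\|o-p\|-2\zeta\ge(1-\delta/2)\|o-p\|$, which suffices.
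\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We compute $S$ by listing all programs, and \eqref{eq:count} bounds their number. Since $\pi(a)=a$, inequality \eqref{eq:main} follows from Lemma~\ref{lem:trace} and Proposition~\ref{prop:curve}.
\end{proof}

\section{Persistent Homology of Data-Sensitive Metrics}\label{sec:cech}

A simplex $\sigma\subseteq P$ enters the intrinsic \v Cech filtration at the value
\[
\rad(\sigma)=\inf_{x\in\R^d}\max_{p\in\sigma}\dist_\Phi(x,p).
\]
For the nearest neighbor metric, the values of the edges were computed in~\cite{CMS20}. Higher simplices involve distances to points outside the data. Define $\rad_G(\sigma)=\min_{y\in S}\max_{p\in\sigma}\dist_G(y,p)$.

\begin{theorem}
If $\Phi$ has degree $\alpha$, then $\lambda^{-\alpha}\rad(\sigma)\le\rad_G(\sigma)\le\lambda\rad(\sigma)$ for all $\sigma\subseteq P$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:trace} gives $\dist_G\ge\lambda^{-\alpha}\dist_\Phi$ on $S$, and hence the first inequality. The vertex $\pi(x)$ in Proposition~\ref{prop:curve} does not depend on the path or on its other end. So $\dist_G(\pi(x),p)\le\lambda\dist_\Phi(x,p)$ for all $p\in P$ at once, which gives the second.
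\end{proof}

The two filtrations are therefore multiplicatively interleaved. For fixed $\eps$, any fixed skeleton of the second can be computed in polynomial time.

\section{Data-Sensitive Metrics from Other Norms}\label{sec:norms}

Kirszbraun's theorem fails in general norms, but the slow interpolation between blocks still works. We replace bisection by a small convex optimization problem on each block.

\begin{proof}[Proof of Theorem~\ref{thm:norms}]
Scale so that nonzero distances in $P$ lie in $[1,\Delta]$. Let $\gamma$ run from $a\in P$ to $b\in P$. If it reaches distance $2\Delta$ from $P$, it has an arc of length $\Delta$ at distance at least $\Delta$ from $P$. Its cost is then at least $w(a,b)$, and there is nothing to prove. So assume $\distto<2\Delta$ on $\gamma$.

Let $\delta$ be a small constant multiple of $\eps$, let $B=\delta^{-2}$, and use the grid of Section~\ref{sec:grid} with $\zeta=\delta$. Let $R_{i,p}$ be the least power of $1+\delta$ that is at least $(1+\delta)\max\{\|x_i-p\|,\zeta\}$. Let $o_i$ be a data point nearest to $x_i$, and put $R_i=R_{i,o_i}=\min_pR_{i,p}$.

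\emph{One window.} Window $j$ consists of the indices $i\in[0,N]$ with $|i-jB|\le B$. For a set $C$ of pairs $(i,p)$, consider the following problem in variables $z_i$ indexed by the window:
\begin{align*}
&\text{minimize}\quad \Psi(z)=\textstyle\sum_i\|z_i-o_i\|^q/R_i^q\\
&\text{subject to}\quad\|z_{i+1}-z_i\|\le\delta R_i\ \text{ for all }i,\qquad\|z_i-p\|\le R_{i,p}\ \text{ for }(i,p)\in C .
\end{align*}
The points $x_i$ are always feasible, so the optimum is at most $2B+1$. By \eqref{eq:uc} the minimizer is unique.

Start with $C=\emptyset$. While the minimizer $z$ has $\|z_i-p\|>(1+\delta)R_{i,p}$ for some pair, add that pair to $C$. The new minimizer $z'$ has $\|z_i'-z_i\|\ge\delta R_i$. The midpoint of $z$ and $z'$ is feasible for the old problem, so \eqref{eq:uc} gives
\[
\Psi(z)\le\tfrac12\big(\Psi(z)+\Psi(z')\big)-\kappa\delta^q .
\]
Each round thus raises the optimum by at least $2\kappa\delta^q$. The process stops with $|C|=O(\kappa^{-1}\delta^{-q-2})$. Call the final minimizer $z^{j}$.

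\emph{Interpolation.} For $jB\le i\le(j+1)B$, put $\theta=i/B-j$ and $y_i=(1-\theta)z_i^j+\theta z_i^{j+1}$. Both $z_i^j$ and $z_i^{j+1}$ lie within $(1+\delta)R_i$ of $o_i$, and $\theta$ changes by $\delta^2$ per step. Therefore
\begin{equation}\label{eq:normsteps}
\|y_{i+1}-y_i\|\le(1+O(\delta))\,\delta\rho_i,\qquad
\|y_i-p\|\le(1+O(\delta))\max\{\|x_i-p\|,\zeta\}.
\end{equation}

\emph{Small arcs.} The map $U(u)=\max\{0,1-4\zeta/\|u\|\}\,u$ is $1$-Lipschitz in any norm. Indeed, let $\|u\|\ge\|v\|$. The case $\|v\|\le4\zeta$ is immediate, and otherwise
\[
U(u)-U(v)=\Big(1-\frac{4\zeta}{\|u\|}\Big)(u-v)+\frac{4\zeta}{\|u\|}\big(\|u\|-\|v\|\big)\frac{v}{\|v\|}.
\]
Define $Z(y)=p+U(y-p)/(1-8\zeta)$ when $y$ is within $1/2$ of a data point $p$, and $Z(y)=y$ otherwise. This map is continuous and $(1+O(\delta))$-Lipschitz, and it collapses the ball of radius $4\zeta$ about each data point to that point.

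The sequence $Z(y_i)$ runs from $a$ to $b$ and $(1+O(\delta))$-traces $\gamma$. On regular arcs this follows from \eqref{eq:normsteps} and (G2). On a small arc, (G3) and \eqref{eq:normsteps} show that both points collapse to the nearby data point, and we finish as in Proposition~\ref{prop:curve}.

\emph{Counting and computing.} Each $Z(y_i)$ is determined by two optimization problems and an index. Each problem is described by $O(\kappa^{-1}\delta^{-q-2})$ data points, positions in the window, and radii. A radius takes one of $O(\delta^{-1}\log(\Delta/\delta))$ values. Let $S$ consist of $P$ and all points with such a description. It has the stated size, and Lemma~\ref{lem:trace} gives \eqref{eq:main}.

Extra vertices do no harm, and \eqref{eq:normsteps} tolerates errors of $\delta^2R_i$ in the minimizers. In the problems that arise from a path, the points $x_i$ satisfy every constraint with slack at least $\delta^3$. For $\ell_p$, the ellipsoid method~\cite{GLS88} therefore finds a nearly optimal feasible point in polynomial time. By \eqref{eq:uc} that point is close to the minimizer.
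\end{proof}

\section{Spanners for Data-Sensitive Metrics}\label{sec:spanner}

The construction of Section~\ref{sec:main} is local, so we can round it to a hierarchy of nets. The final count is the standard one for net-based spanners~\cite{GGN06}.

\begin{proof}[Proof of Theorem~\ref{thm:spanner}]
Let $N_j=P$ when $2^j$ is at most the smallest nonzero distance in $P$. Above that scale, let $N_j$ be a maximal $2^j$-separated subset of $N_{j-1}$. Every data point is within $2^{j+1}$ of $N_j$.

Apply the proof of Proposition~\ref{prop:curve} to a path between data points, with $\eps/2$ in place of $\eps$ and with $\delta\le\eps/6$. Every path built there $2$-shadows $\gamma$. So at time $t$ it is within $2\distto(\gamma(t))$ of $P$, and within $3\distto(\gamma(t))$ of $\gamma(t)$. By (G1), the numbers $\rho_i$ in a block agree up to a factor depending only on $\delta$. The last sentence of Lemma~\ref{lem:point} now shows that the program for $y_i$ uses only data points within $C\rho_i$ of $x_i$, where $C$ depends only on $\eps$.

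Let $j(i)$ be the largest integer with $2^{j(i)+1}\le\delta^2\rho_i$. In the program for $y_i$, replace each data point by a nearest point of $N_{j(i)}$. The result $y_i'$ is within $\delta^2\rho_i$ of $y_i$. At the ends of a small arc, $N_{j(i)}=P$ and nothing changes. On a regular arc, (G1) and (G2) show that the tracing factor grows by at most $3\delta$. So the points $y_i'$ $\lambda$-trace $\gamma$, with the same endpoints.

For $q\in N_j$, let $N_j(q)$ be the set of points of $N_j$ within $C'2^j$ of $q$. For a suitable $C'=C'(\eps)\ge2$, the points $y_i'$ and $y_{i+1}'$ lie in a common set $S_m(N_j(q))$, with $j=\min\{j(i),j(i+1)\}$. Our graph is the union of the cliques on all the sets $S_m(N_j(q))$, with the weights $w$. It satisfies \eqref{eq:main} by the proof of Lemma~\ref{lem:trace}.

Packing gives $|N_j(q)|\le(4C')^{O(\tau)}$, so each clique has $O_{\eps,\tau}(1)$ edges. A clique has no edges unless $N_j(q)$ contains a point $q'\ne q$. In that case, one of $q,q'$ makes its last appearance in the hierarchy at a level between $j$ and $j+\log_2C'$. We can choose that point in $n$ ways, then $j$ in at most $1+\log_2C'$ ways, and then the other point in $(4C')^{O(\tau)}$ ways. So $O_{\eps,\tau}(n)$ cliques have an edge.
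\end{proof}

\section{Hardness of Computing Data-Sensitive Metrics}\label{sec:hard}

In this section, $c$ and $C$ denote positive constants that depend only on $\alpha$ and may change from line to line.

\subsection{The Exponent is Optimal}

\begin{proof}[Proof of Theorem~\ref{thm:eth}]
Let $(V,E)$ be a graph and let $2\le K\le|V|$. Take orthonormal vectors $e_0$, $e_*$ and $e_v$ for $v\in V$. Rational points are dense on the ellipse $\mu^2+2\nu^2=1$. Choose one with $\mu,\nu>0$ and $1/(2K)\le\mu^2\le1/K$, so that $\nu\ge1/2$.

Let $Q$ list each vector $e_v$ once, and the unit vector $\mu e_*-\nu(e_u+e_v)$ exactly $|V|+1$ times for each edge $uv$. Put $k'=(|V|+1)|E|+K$. Let $M$ be the maximum, over unit vectors $z\perp e_0$, of the $k'$-th largest value of $\ip zq$ for $q\in Q$.

\emph{The value of $M$ decides the instance.} If $I$ is an independent set of size $K$, then $z=\frac{1+\nu}{\mu}e_*+\sum_{v\in I}e_v$ has $\ip zq\ge1$ for $k'$ entries of $Q$. Hence
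\[
M\ge M_1:=\big(K+(1+\nu)^2/\mu^2\big)^{-1/2}.
\]
Suppose there is no such set, and let $\ip zq\ge1$ for $k'$ entries. At most $|V|-K$ entries fail, so all edge vectors succeed, and so do at least $K$ vertex vectors. Two of these vertices are adjacent, which forces $\mu\ip z{e_*}\ge1+2\nu$. Hence
\[
M\le M_0:=\big(K+(1+2\nu)^2/\mu^2\big)^{-1/2}.
\]
Both $M_0$ and $M_1-M_0$ are at least $c/\sqrt K$.

\emph{The distance depends only on $M$.} Let $P$ consist of $Q$, $a=-\theta e_0$ and $b=\theta e_0$, for a small rational constant $\theta>0$. Let $k=k'+2$. In the ball $\|x\|\le1/4$, the two nearest data points are $a$ and $b$, and $3/4\le\distto_k\le5/4$. If $\theta$ is small enough, any path that leaves this ball costs more than the segment $ab$. For $x=te_0+z$ in the ball, with $z\perp e_0$,
\[
\distto_k(x)^2\ge1+t^2+\|z\|^2-2M\|z\|,
\]
with equality when $z$ points in a direction attaining $M$. The map $x\mapsto(t,\|z\|)$ is $1$-Lipschitz. So $\dist_{k,\alpha}(a,b)=D(M)$, where $D(M)$ is the distance between $(\pm\theta,0)$ in the half-disc $\{t^2+s^2\le1/16,\ s\ge0\}$ under the cost
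\[
c_M(t,s)=(1+t^2+s^2-2Ms)^{\alpha/2}.
\]

\emph{The gap.} For $|M|\le1$ we have $cs\le-\partial c_M/\partial M\le Cs$. In particular $D$ is nonincreasing. The segment is optimal for $M=0$. The path $s=\xi M_0(\theta^2-t^2)$ has $c_{M_0}$-cost at most $D(0)+C\xi^2M_0^2-c\xi M_0^2$. Taking $\xi$ to be a small constant gives $D(M_0)\le D(0)-cM_0^2$.

Now take a path whose $c_{M_0}$-cost is within $\zeta$ of $D(M_0)$. Let $A$ be the integral of $s$ along it with respect to arc length. Evaluating the same path under $c_0$ and under $c_{M_1}$ gives
\[
D(0)\le D(M_0)+\zeta+CM_0A,\qquad D(M_1)\le D(M_0)+\zeta-c(M_1-M_0)A .
\]
The first inequality gives $A\ge cM_0$ for small $\zeta$. The second then gives
\[
D(M_0)-D(M_1)\ge cM_0(M_1-M_0)\ge c/K.
\]

The numbers $D(M_0)$ and $D(M_1)$ are at most $C$ and depend only on $K$. They can be computed to any accuracy by discretizing the half-disc. So an approximation of $\dist_{k,\alpha}(a,b)$ with $\eps=c/K$ decides the instance. The assumed running time would contradict~\cite{CHKX06}.
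\end{proof}

\subsection{Curved Geodesics Imply NP-Hardness}

We prove Theorem~\ref{thm:np} by showing that one curved geodesic in the plane is enough to encode satisfiability. In this subsection, $\distto_X$, $\len_X$ and $\dist_X$ denote the distance to a finite set $X$, and the path cost and metric with cost function $\distto_X^\alpha$. The metric $\dist_X$ is a proper length metric with the usual topology. So shortest paths exist, and a sequence of paths whose costs tend to the infimum has a subsequence converging uniformly, after reparametrization, to a shortest path~\cite[Section 2.5]{BBI01}.

\begin{definition}
Let $P_0\subset\R^2$ be finite, with $a\in\R^2$, $b\in P_0$ and $q\in P_0\setminus\{a,b\}$. Let $U$ be the interior of the Voronoi cell of $q$, with $q$ removed. The configuration \textbf{bends at $q$} if every shortest path from $a$ to $b$ has a subarc in $U$ along which the direction from $q$ is not constant.
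\end{definition}

\begin{lemma}\label{lem:bend}
For every $\alpha>0$ there is a rational configuration that bends. For $\alpha<1$ there is one with $a\in P_0$.
\end{lemma}
\begin{proof}
Let $F(r)=r^{\alpha+1}/(\alpha+1)$. A path along which $\distto_{P_0}$ changes from $r$ to $r'$ costs at least $|F(r)-F(r')|$. A segment of length $r$ that ends at a data point costs at most $F(r)$.

For the first claim, take $P_0=\{q,b\}$ with $q=(0,0)$ and $b=(2,0)$, and let $a=(1-\mu,1-\mu)$. A path that does not bend stays on the ray from $q$ through $a$ until it reaches $q$ or $(1,1)$. In the first case it costs at least $F(\|a\|)+2F(1)$. In the second it costs at least
\[
2F(\sqrt2)-F(\|a\|)=F(\sqrt2)+\sqrt2\,\mu\,2^{\alpha/2}-O(\mu^2).
\]
The polygon through $a$, $(1,1-\mu)$ and $b$ costs at most $F(\sqrt2)+\mu\,2^{\alpha/2}$. For small $\mu>0$ this is less than both.

For the second claim, take $P_0=\{a,b,q\}$ with $a=(-1,0)$, $b=(1,0)$ and $q=(0,h)$, where $h<1$ is close to $1$. The segment $ab$ costs less than $2F(1)$. A path through $q$ costs at least $4F(\|a-q\|/2)$, which tends to $2^{(1-\alpha)/2}\cdot2F(1)>2F(1)$ as $h\to1$. A path that misses the interior of the cell of $q$ costs at least $2F(1)$. So every shortest path enters $U$ and avoids $q$. An excursion into $U$ with constant direction would begin and end at the same boundary point, and a shortest path has no such loop.
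\end{proof}

Fix one of these configurations, and translate it so that $q=0$. Regard $\R^2$ as a subspace of $\R^2\times\R^N$, and write points as $x=(z,y)$. An \emph{$\omega$-window} of a path is a subarc on which
\[
\|z\|\ge\omega,\qquad\|x\|\le1/\omega,\qquad\|x-p\|\ge\|x\|+\omega\quad\text{for all }p\in P_0\setminus\{q\},
\]
and between whose ends a continuous polar angle of $z$ changes by at least $\omega$.

\begin{lemma}\label{lem:window}
There is $\omega>0$, independent of $N$, with the following property. Let $P$ arise from $P_0$ by replacing $q$ with a nonempty finite set of points within $\omega$ of $q$. Then every path from $a$ to $b$ of cost at most $\dist_P(a,b)+\omega$ has an $\omega$-window.
\end{lemma}
\begin{proof}
Suppose $(P_j,\gamma_j)$ is a counterexample for $\omega=1/j$, for every $j\ge1$. Outside the ball of radius $j^{-1/2}$ about $q$, the ratio $\distto_{P_j}/\distto_{P_0}$ tends to $1$ uniformly. In any path, we may replace the part between the first and last visits to this ball by a segment, which costs $o(1)$ in both metrics. This shows that $\dist_{P_j}(a,b)\le\dist_{P_0}(a,b)+o(1)$. It also turns $\gamma_j$ into a path $\gamma_j'$ with $\len_{P_0}(\gamma_j')\le\dist_{P_0}(a,b)+o(1)$. Here $\dist_{P_0}(a,b)$ does not depend on $N$, because projecting to the plane does not increase the cost.

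The map $(z,y)\mapsto(z,\|y\|)$ does not increase $\len_{P_0}$, and it preserves the quantities that define a window. A subsequence of the images of the $\gamma_j'$ converges uniformly to a shortest path in $\R^3$. That path is planar, since otherwise projection would strictly lower its cost. Because the configuration bends, the path has a compact subarc in $U$ that is a $2\omega_0$-window for some $\omega_0>0$. For large $j$, the corresponding subarc of $\gamma_j'$ is an $\omega_0$-window. It avoids the small ball, so it is a subarc of $\gamma_j$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
We prove (ii) and (iii) together, using the two configurations of Lemma~\ref{lem:bend}.

\emph{The construction.} Take a 3-CNF formula with $m$ clauses and $N$ variables. Assume that each clause has three distinct variables, that every variable occurs, and that $m$ exceeds a large constant. Put
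\[
M=\lceil12\pi/\omega\rceil\, m,\qquad\delta=1/m,\qquad\eta=1/m^4 .
\]
For $1\le i\le M$, choose a rational unit vector $n_i\in\R^2$ with $O(\log m)$ bits, whose angle is within $\pi/(4M)$ of $2\pi i/M$. Attach to the index $i$ the clause numbered $i\bmod m$. For each assignment $\sigma$ of signs to its three variables, define
\[
q_{i,\sigma}=\Big(\delta n_i,\ \eta\sum_v\sigma_ve_v\Big)\in\R^2\times\R^N .
\]
Form $P$ from $P_0$ by replacing $q$ with all $q_{i,\sigma}$ for which $\sigma$ satisfies the clause. Form $P^+$ in the same way, but use only the all-plus assignment for each $i$. Both sets have bounded doubling dimension: apart from $P_0$, they consist of groups of at most seven points around well-separated points of a circle. We claim that
\begin{align}
\dist_P(a,b)&\le\dist_{P^+}(a,b)&&\text{if the formula is satisfiable,}\label{eq:yes}\\
\dist_P(a,b)&\ge\dist_{P^+}(a,b)+c\,m^{-10}&&\text{otherwise.}\label{eq:no}
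\end{align}
Both distances are at most $C$. So two approximations with $\eps=m^{-11}$ decide satisfiability.

For \eqref{eq:yes}, reflect the coordinates $y_v$ according to a satisfying assignment. This isometry fixes $a$ and $b$ and maps $P^+$ into $P$. Adding data points can only lower the cost.

\emph{Folding.} Now let the formula be unsatisfiable. Let $\gamma=(z,y)$ be a unit speed path from $a$ to $b$ of cost at most $\dist_P(a,b)+\omega$. We will find a path whose $P^+$-cost is at most $\len_P(\gamma)-cm^{-10}$. Let $\gamma^+$ arise by replacing each $y_v$ with $|y_v|$. It has unit speed too. Since
\begin{equation}\label{eq:gadget}
\|x-q_{i,\sigma}\|^2=\|x\|^2+\delta^2+3\eta^2-2\delta\ip z{n_i}-2\eta\sum_v\sigma_vy_v ,
\end{equation}
we have $\distto_{P^+}(\gamma^+(s))\le\distto_P(\gamma(s))$ for all $s$.

Let $J=[s_1,s_2]$ be an $\omega$-window of $\gamma$. On $J$, both of these distances lie in $[c,C]$ and are attained by points $q_{i,\sigma}$. In particular $|J|\le C$. The polar angle is $(1/\omega)$-Lipschitz on $J$. Let $J'\subset J$ run between the first times at which the angle has advanced by $\omega/3$ and by $2\omega/3$ toward its final value. Then $J'$ is at distance at least $\omega^2/3$ from both ends of $J$.

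When the angle is within $\pi/(4M)$ of $2\pi i/M$, we have $\ip z{n_i}\ge\ip z{n_j}+c/m^2$ for all $j\ne i$. As $\eta=o(\delta/m^2)$, equation \eqref{eq:gadget} shows that the nearest data point then has index $i$, both for $\gamma$ in $P$ and for $\gamma^+$ in $P^+$. On $J'$ the angle crosses $m$ consecutive sectors of this kind. Therefore:
\begin{quote}
$(*)$ For every clause there is a subset of $J'$ of measure at least $c/m$ on which both nearest data points belong to that clause.
\end{quote}
Put $\xi=c_1\eta/m$, where $c_1$ is a small constant chosen below.

\emph{Case 1: $|y_v|\ge\xi$ on $J'$ for every $v$.} The signs of the $y_v$ are constant on $J'$, and they violate some clause. Every $\sigma$ satisfying that clause has $\sum_v\sigma_vy_v\le\sum_v|y_v|-2\xi$, where the sums run over its variables. So on the set given by $(*)$ we have $\distto_P(\gamma)^2\ge\distto_{P^+}(\gamma^+)^2+4\eta\xi$. Hence $\len_{P^+}(\gamma^+)\le\len_P(\gamma)-c\eta\xi/m$, and $\eta\xi/m=c_1m^{-10}$.

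\emph{Case 2: $|y_v(s_0)|<\xi$ for some $v$ and some $s_0\in J'$.} We improve $\gamma^+$ by pushing it in the direction $e_v$. On $J$, write
\[
u=|y_v|,\qquad r=\distto_{P^+}(\gamma^+),\qquad A=r^\alpha,\qquad W=\alpha r^{\alpha-2}.
\]
Let $g(s)\in\{0,\eta\}$ be the $v$-th coordinate of a point of $P^+$ nearest to $\gamma^+(s)$.

Let $\phi$ be continuous on $J$, with $\phi(s_1)=\phi(s_2)=0$, $\phi(s_0)=1$, and $(A\phi')'=W\phi$ on each side of $s_0$. To construct it, solve the equation from each end of $J$ with value $0$ and inward slope $1$, and rescale. Each solution increases toward $s_0$, and so does $A|\phi'|$. Since $A,W\in[c,C]$ and $|J|\le C$, we get $\phi\ge0$, $|\phi'|\le C$, and $\phi\ge c$ on $J'$. Extend $\phi$ by zero outside $J$.

For small $h>0$, the path $\gamma^++h\phi e_v$ has squared speed $1+2hu'\phi'+h^2\phi'^2$. Its squared distance to $P^+$ is at most $r^2+2h(u-g)\phi+h^2\phi^2$. By Taylor expansion, its cost exceeds $\len_{P^+}(\gamma^+)$ by at most
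\[
h\int_J(Au'\phi'+Wu\phi)\,ds-h\int_JWg\phi\,ds+Ch^2 .
\]
The first integrand equals $(Au\phi')'$ on each side of $s_0$. The boundary terms at $s_1$ and $s_2$ are nonpositive, because $u\ge0$ and $\phi'(s_1)>0>\phi'(s_2)$. So the first integral is at most $Cu(s_0)\le C\xi$. By $(*)$, applied to a clause containing $v$, the second integral is at least $c\eta/m$. Choose $c_1$ so that the first bound is at most half the second, and let $h$ be a small constant times $\eta/m$. The cost falls by at least $c\eta^2/m^2=cm^{-10}$. This proves \eqref{eq:no}, and with it (ii) and (iii).

For (i), take an instance of (iii), repeat each data point $k$ times, and add $a$ once. When $k\ge2$, the function $\distto_k$ of the new list equals the function $\distto_1$ of the old one.
\end{proof}

\section{Conclusions and Open Questions}\label{sec:open}

For data-sensitive metrics of bounded degree, high dimension costs only a polynomial factor, and the exponent of that polynomial is $1/\eps$ up to logarithms. Exact computation becomes NP-hard as soon as one passes from the first nearest neighbor to the second.

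Several questions remain. Can the logarithms in the exponent of Theorem~\ref{thm:main} be removed? Theorem~\ref{thm:eth} uses large $k$; what is the right exponent when $k$ is fixed? Does the Gaussian metric admit a polynomial-time scheme without the change of bandwidth in \eqref{eq:main}? What is the best approximation ratio achievable in polynomial time for $\ell_1$ and $\ell_\infty$? Finally, our graphs are too large to build for real data, and it would be useful to know whether they can be searched implicitly.

\appendix
\section{Gaussian Kernels of Arbitrary Bandwidth: Full Proof}\label{ap:gauss}

We prove Theorem~\ref{thm:gauss}. Rescale so that $f(x)=\sum_ie^{-\|x-p_i\|^2}$. Then $e^{-\distto^2}\le f\le ne^{-\distto^2}$. Implicit constants may depend on $\beta$. We assume that $\eps$ is small and that $a\ne b$.

Let $R$ be the least number such that $a$ and $b$ are joined by a chain of data points with hops of length at most $2R$. Every path from $a$ to $b$ reaches a point with $\distto\ge R$. Put $I(x)=\int_0^xe^{\beta s^2}ds$. A segment of length $x$ ending at a data point costs at most $I(x)$. So the distance $\dist$ from $a$ to $b$ satisfies
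\begin{equation}\label{eq:rough}
n^{-\beta}I(R)\le\dist\le2nI(R).
\end{equation}
Since $I(x)=\Theta(e^{\beta x^2}/x)$ for $x\ge1$, we can fix $L=O(\log(n/\eps))$ such that $L\ge(1+1/\beta)\ln(n/\eps)$ and
\begin{equation}\label{eq:growth}
I\big(\sqrt{x^2+L}\big)\ge(2n)^{\beta+2}\eps^{-1}I(x)\qquad\text{for all }x\ge0 .
\end{equation}

\subsection{Wide Kernels}

\begin{lemma}\label{lem:floor}
For $0<\tau\le1/2$, the cost $(\tau+f/n)^{-\beta}$ has degree $2\beta\ln(1/\tau)$.
\end{lemma}
\begin{proof}
Let $g(\lambda)=\frac1n\sum_ie^{-\lambda^2r_i^2}$. Concavity of $x\ln(1/x)$ gives
\[
-\lambda g'\le2g\ln(1/g)\le2g\ln(1/\tau)+2\tau/e\le2(g+\tau)\ln(1/\tau).
\]
Divide by $\lambda(g+\tau)$ and integrate.
\end{proof}

Replace $f$ by $f+\eps e^{-R^2-L}$. By \eqref{eq:rough} and \eqref{eq:growth}, a path from $a$ that reaches $\distto^2\ge R^2+L$ costs at least $(2n)^{-\beta}I(\sqrt{R^2+L})>2\dist$, both before and after this change. The cost of any other path changes by a factor of at most $(1+\eps)^\beta$. By Lemma~\ref{lem:floor}, the new cost has degree $O(R^2+L)$. If $R\le L^2/\eps$, Corollary~\ref{cor:ptas} completes the proof.

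\subsection{Narrow Kernels}

Now let $R>L^2/\eps$ and put $\varrho=\sqrt{R^2-L}$. Split $P$ into \emph{clusters}, the components formed by hops of length at most $2\varrho$. For a cluster $A$, let $f_A$ be its part of the sum $f$. Travel within clusters is negligible, since \eqref{eq:rough} and \eqref{eq:growth} give $4nI(\varrho)\le\eps\dist$.

For a constant $K\ge2$, call $x$ a \emph{$K$-pass} between clusters $A\ne A'$ if some $p\in A$ and $p'\in A'$ both have squared distance at most $R^2+KL$ from $x$. Its weight is
\[
w(x)=\int_{-\infty}^\infty\big(f_A(x)e^{2Rs}+f_{A'}(x)e^{-2Rs}\big)^{-\beta}ds=\frac{c_\beta}{R}\big(f_A(x)f_{A'}(x)\big)^{-\beta/2},
\]
where $c_\beta=\frac12\int_{\R}(2\cosh s)^{-\beta}ds$. A \emph{chain} is a sequence of passes that leads through distinct clusters, from the cluster of $a$ to that of $b$. Its weight is the sum of the weights of its passes.

\emph{The density near a pass.} Put $u=(p-p')/\|p-p'\|$ and $s_0=(K+2)L/R$. Call a data point \emph{near} if its squared distance from $x$ is at most $R^2+20KL$. If $q$ and $q'$ are near and lie in different clusters, then
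\[
\|q+q'-2x\|^2=2\|q-x\|^2+2\|q'-x\|^2-\|q-q'\|^2=O(L).
\]
So every near point outside $A'$ is within $O(\sqrt L)$ of $p$, and therefore lies in $A$. The same holds with the roles exchanged. Thus only $A$ and $A'$ contain near points, and these satisfy $q-x=\pm Ru+O(\sqrt L)$, with the plus sign for $A$.

Let $\|z\|\le s_0$. Moving from $x$ to $x+z$ multiplies the term of a near point by $\exp(\pm2R\ip zu+O(L^{3/2}/R))$, and $L^{3/2}/R\le\eps$. The other points contribute at most $ne^{-R^2-14KL}$ at both $x$ and $x+z$. This is negligible, because $f_A(x)e^{-2Rs_0}$ and $f_{A'}(x)e^{-2Rs_0}$ are at least $e^{-R^2-5KL}$. Hence
\begin{equation}\label{eq:model}
f(x+z)=(1\pm O(\eps))\big(f_A(x)e^{2R\ip zu}+f_{A'}(x)e^{-2R\ip zu}\big).
\end{equation}

\emph{Every chain gives a path.} By \eqref{eq:model}, the segment from $x+s_0u$ to $x-s_0u$ costs at most $(1+O(\eps))w(x)$. Its first end has squared distance at most $R^2+KL-2(K+2)L+O(\eps)\le\varrho^2$ from $p$. Likewise its other end is within $\varrho$ of $p'$. Joining the segments of a chain through the clusters costs at most $4nI(\varrho)$ in total. So every chain of $K$-passes has weight at least $(1-O(\eps))\dist$.

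\emph{Some chain is light.} Take a path of cost at most $(1+\eps)\dist$. Along it, $\distto^2\le R^2+L$. Say that a cluster $A$ \emph{leads} at $x$ if it maximizes $f_A(x)$. At $a$ and at $b$, only the cluster of that point leads.

Let $A_0$ be the cluster of $a$. While $A_j$ is not the cluster of $b$, let $x_j$ be the last point of the path at which $A_j$ leads. Let $A_{j+1}$ be a cluster that leads at times arbitrarily soon afterwards. The clusters $A_j$ are distinct, and by continuity
\[
f_{A_j}(x_j)=f_{A_{j+1}}(x_j)\ge e^{-R^2-L}.
\]
So the $x_j$ form a chain of $2$-passes. Take $K=2$. Any two of the $x_j$ are more than $2s_0$ apart, since otherwise three clusters would have points near one of them. They are also more than $s_0$ from $a$ and $b$. The arcs of length $2s_0$ centered at the $x_j$ are therefore disjoint.

By \eqref{eq:model}, at arc length $s\le s_0$ from $x_j$ we have $f\le(1+O(\eps))\,2f_{A_j}(x_j)\cosh(2Rs)$. The range $|s|>s_0$ carries only an $O(e^{-2\beta Rs_0})=O(\eps)$ fraction of the integral $w(x_j)$. So the arc around $x_j$ costs at least $(1-O(\eps))w(x_j)$, and the chain has weight at most $(1+O(\eps))\dist$.

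\emph{Finding a light chain.} With $m_{qq'}=(q+q')/2$, we have
\[
f_A(x)f_{A'}(x)=\sum_{q\in A,\ q'\in A'}\exp\big(-2\|x-m_{qq'}\|^2-\tfrac12\|q-q'\|^2\big).
\]
At $x=x_j$, pairs of near points carry a $1-O(\eps)$ fraction of this sum, and their midpoints satisfy $\|x_j-m_{qq'}\|^2=O(L)$. Apply Lemma~\ref{lem:point} to $x_j$ and these midpoints, with $\delta=1/\lceil L/\eps\rceil$. We get a convex combination $y_j$ of the midpoints at which the product $f_Af_{A'}$ is at least $1-O(\eps)$ times its value at $x_j$. Each of these midpoints has
\[
\|m_{qq'}-p\|^2=\tfrac12\|q-p\|^2+\tfrac12\|q'-p\|^2-\tfrac14\|q-q'\|^2\le R^2+O(L),
\]
and similarly for $p'$. By convexity, $y_j$ is a $K_1$-pass for an absolute constant $K_1$. Its weight is at most $(1+O(\eps))w(x_j)$.

The algorithm lists $S_T(Q)$, where $Q$ is the set of all midpoints of pairs of data points. It keeps the $K_1$-passes and finds a lightest chain by a shortest path computation on the clusters. The weight found is $(1\pm O(\eps))\dist$. Since $T=\tilde O(L/\eps)$, the bound \eqref{eq:count} gives the stated running time. \qed

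\begin{thebibliography}{99}\small
\bibitem{BHI02} M. B\u{a}doiu, S. Har-Peled, and P. Indyk. Approximate clustering via core-sets. \emph{STOC}, 2002.
\bibitem{BCL94} K. Ball, E. Carlen, and E. Lieb. Sharp uniform convexity and smoothness inequalities for trace norms. \emph{Invent. Math.} 115, 1994.
\bibitem{BRS11} A. Bijral, N. Ratliff, and N. Srebro. Semi-supervised learning with density based distances. \emph{UAI}, 2011.
\bibitem{BCH03} O. Bousquet, O. Chapelle, and M. Hein. Measure based regularization. \emph{NIPS}, 2003.
\bibitem{BBI01} D. Burago, Y. Burago, and S. Ivanov. \emph{A Course in Metric Geometry}. AMS, 2001.
\bibitem{CCM11} F. Chazal, D. Cohen-Steiner, and Q. M\'erigot. Geometric inference for probability measures. \emph{Found. Comput. Math.} 11, 2011.
\bibitem{CHKX06} J. Chen, X. Huang, I. Kanj, and G. Xia. Strong computational lower bounds via parameterized complexity. \emph{J. Comput. Syst. Sci.} 72, 2006.
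\bibitem{CMS20} T. Chu, G. L. Miller, and D. R. Sheehy. Exact computation of a manifold metric, via Lipschitz embeddings and shortest paths on a graph. \emph{SODA}, 2020. arXiv:1709.07797.
\bibitem{CFM15} M. B. Cohen, B. T. Fasy, G. L. Miller, A. Nayyeri, D. R. Sheehy, and A. Velingker. Approximating nearest neighbor distances. \emph{WADS}, 2015. arXiv:1502.08048.
\bibitem{GGN06} J. Gao, L. Guibas, and A. Nguyen. Deformable spanners and applications. \emph{Comput. Geom.} 35, 2006.
\bibitem{GJS22} P. Groisman, M. Jonckheere, and F. Sapienza. Nonhomogeneous Euclidean first-passage percolation and distance learning. \emph{Bernoulli} 28, 2022.
\bibitem{GLS88} M. Gr\"otschel, L. Lov\'asz, and A. Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{HDH16} S. J. Hwang, S. Damelin, and A. Hero. Shortest path through random points. \emph{Ann. Appl. Probab.} 26, 2016.
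\bibitem{Kir34} M. Kirszbraun. \"Uber die zusammenziehende und Lipschitzsche Transformationen. \emph{Fund. Math.} 22, 1934.
\bibitem{LLM19} J. C. H. Lee, J. Li, C. Musco, J. M. Phillips, and W. M. Tai. Finding the mode of a kernel density estimate. arXiv:1912.07673, 2019.
\bibitem{SO05} Sajama and A. Orlitsky. Estimating and computing density based distance metrics. \emph{ICML}, 2005.
\bibitem{She15} V. Shenmaier. Complexity and approximation of the smallest $k$-enclosing ball problem. \emph{European J. Combin.} 48, 2015.
\bibitem{She19} V. Shenmaier. A structural theorem for center-based clustering in high-dimensional Euclidean space. \emph{LOD}, 2019.
\bibitem{She21} V. Shenmaier. Linear-size universal discretization of geometric center-based problems in fixed dimensions. arXiv:2108.10900, 2021.
\bibitem{SBSK25} P. Sorrenson, D. Behrend-Uriarte, C. Schn\"orr, and U. K\"othe. Learning distances from data with normalizing flows and score matching. \emph{ICML}, 2025. arXiv:2407.09297.
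\bibitem{Tau26} J. Taupin. Estimation of conformal metrics. arXiv:2602.16466, 2026.
\bibitem{TC25} J. Taupin and F. Chazal. Fermat distance-to-measure: a robust Fermat-like metric. arXiv:2504.02381, 2025.
\end{thebibliography}

\end{document}
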